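\documentclass[twocolumn,nofootinbib,aps,prd,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Sub-TeV Electroweak Dark Matter for the LZ Event\\ via Type-II Seesaw with a Conserved Dark Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 248 keV recoil at LZ, together with the empty high-energy sideband, favors a mass of a few hundred GeV for inelastic electroweak doublet dark matter (DM). Solar neutrino limits exclude this region for a self-conjugate doublet. We show that it is open if the type-II seesaw triplet couples to two inert lepton doublets related by an $O(2)$ symmetry. The triplet then splits the neutral states into two Dirac fermions. Their inelastic $Z$ coupling has full strength, the elastic vector coupling vanishes by symmetry, and a dark asymmetry cannot oscillate away. We bound the solar annihilation rate for an arbitrary cooling history, and the surviving antiparticle fraction in closed form. With the triplet $1\%$ above the DM pair threshold, this fraction is below $4\times10^{-12}$ for every mass from $0.3$ to $3$ TeV. The annihilation rate is then below $6\times10^{16}~{\rm s}^{-1}$, far under the IceCube limit, even if the Sun captures every particle that reaches it. The doublet makes up all of the DM, and no suppression of elastic scattering is assumed.
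\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In $2.84$ tonne-years of data, LZ has found one nuclear recoil at $E_R=248\pm23_{\rm stat}\pm23_{\rm sys}$ keV \cite{LZ}. A high recoil energy without a low-energy excess is characteristic of inelastic DM \cite{TSW}. An electroweak doublet is a predictive example, because $Z$ exchange fixes its cross section and only the mass $M$ and the splitting $\delta$ are free \cite{Fan,Rodd}. The absence of events above 350 keV favors $M\lesssim500$ GeV, provided the acceptance there is high \cite{Rodd,Langhoff}.

The same interaction traps the doublet in the Sun, where it annihilates into weak bosons \cite{PR}. At $1.1$ TeV the predicted rate is about four orders of magnitude above the IceCube limit \cite{IceCube,NLH}. The light best fit is also excluded \cite{Langhoff}, and so are benchmarks up to 10 TeV \cite{NLH}. The usual response is to raise the mass, to above 10 TeV for a scalar doublet \cite{MN} or to $10^5$--$10^6$ GeV for a Higgsino with a modified cosmology \cite{Langhoff}. Paul, Sahoo, Sahu and Sharma \cite{Paul} obtained a heavy thermal inert lepton doublet (ILD) by letting it annihilate through the scalar triplet of the type-II seesaw \cite{typeII}. They apply the solar limit for vanishing elastic scattering. This matters because the limit depends on how fast the captured particles cool \cite{PR,Langhoff,FT}. Another option is a splitting that changes inside the Sun \cite{GJ}.

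Nagata and Yanagida \cite{NY} proposed instead to remove the solar signal with a particle--antiparticle asymmetry, an effect known since Ref.~\cite{GS87}. Their DM is a singlet with a doublet admixture below about $10^{-2}$, which keeps elastic $Z$ exchange small, and it annihilates into dark photons. The independent singlet and doublet masses must agree to about one part in $10^6$. Asymmetric production has also been studied for a single inelastic doublet \cite{ALT,AS}, but there the splitting makes the present-day DM self-conjugate.

Here we show that a pure doublet can be inelastic and remain asymmetric. We add a second flavor to the model of Ref.~\cite{Paul} and impose an $O(2)$ symmetry. A related structure, two degenerate inert scalar doublets with a conserved quantum number, appears in Refs.~\cite{IS,IL}. Our model is compatible with the relic density and the solar limit throughout
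\begin{equation}\label{eq:range}
0.3~{\rm TeV}\le M\le3~{\rm TeV}.
\end{equation}
This range contains the standard-halo best fits of Refs.~\cite{Langhoff,Paul}, both of which are excluded for a self-conjugate doublet. In contrast to Ref.~\cite{Paul}, the conclusion does not depend on the elastic cross section. In contrast to Ref.~\cite{NY}, the DM is the doublet itself, the near degeneracy follows from a symmetry, and there is no new gauge force. The cost is a percent-level choice of the triplet mass and a primordial asymmetry that sets the abundance.

Section~\ref{sec:LZ} derives a model-independent condition for evading the solar limit. Section~\ref{sec:model} gives the model and shows that it meets the condition, and Section~\ref{sec:concl} concludes. The appendices treat the triplet width and a possible origin of the asymmetry.

\section{Asymmetric inelastic DM and LZ event}\label{sec:LZ}

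Consider Dirac fermions $\chi_1$ and $\chi_2$ with masses $M$ and $M+\delta$ and the same conserved dark number. Suppose that particles and antiparticles scatter identically, with the doublet cross section on neutrons
\begin{equation}\label{eq:sigman}
\sigma_n=\frac{G_F^2\mu_n^2}{2\pi}=7.4\times10^{-39}~{\rm cm}^2,
\end{equation}
where $\mu_n$ is the reduced mass. The recoil spectrum is then that of a Higgsino with the same $(M,\delta)$, whatever the ratio $r=n_{\bar\chi}/n_\chi$, and published fits apply unchanged.

For the standard halo with escape speed 544 km/s, the best fit to the event and the sideband is $(450~{\rm GeV},344~{\rm keV})$. It gives $0.88$ events in the search window and $0.10$ in the sideband. The $1.1$ TeV and heavy solutions are worse by $\Delta\chi^2=5.5$ and $1.9$ \cite{Langhoff}. A fit to the search window alone gives $(1.40~{\rm TeV},363~{\rm keV})$ \cite{Paul}. We now find a condition under which the Sun allows such points.

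\subsection{Annihilation in the Sun}

The capture rate $C$ cannot exceed the rate at which particles hit the Sun,
\begin{equation}\label{eq:Cgeo}
C\le\frac{\rho}{M}\pi R_\odot^2\Big\langle w+\frac{v_\odot^2}{w}\Big\rangle
\le1.1\times10^{27}~{\rm s}^{-1}\,\frac{\rm TeV}{M}.
\end{equation}
Here $w$ is the speed far from the Sun and $v_\odot=618$ km/s is the surface escape speed. We used $\rho=0.4~{\rm GeV/cm^3}$ and a Maxwellian with $v_0=220$ km/s boosted by 232 km/s, for which $\langle w\rangle=331$ km/s and $\langle1/w\rangle=3.7\times10^{-3}$ s/km. The standard halos of Refs.~\cite{Rodd,Langhoff} give a smaller value.

Antiparticles are captured at the rate $rC$, and each annihilation uses up one of them. The annihilation rate $\Gamma_\odot$ averaged over the solar age is therefore at most $rC$. The present rate can be larger, since antiparticles may accumulate while the cloud is dilute and annihilate after it contracts. A thermalized cloud was studied in Ref.~\cite{MS}. We need a bound that holds for any cooling history.

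Let $p_a(\mathbf x)$ be the normalized density of the particles captured a time $a$ ago. A particle and an antiparticle of ages $a$ and $a'$ annihilate at the rate
\begin{equation}
K(a,a')=\sigma v\int d^3x\;p_a\,p_{a'} .
\end{equation}
As in the usual treatment, we take $C$ and $\sigma v$ constant and let annihilation change the number of particles of each age but not their profile. We assume that
\begin{equation}\label{eq:kappa}
K(a,a'')\le\kappa\,K(a,a')\quad\text{for all }a',a''\ge a .
\end{equation}
For Gaussian profiles, $K\propto[R^2(a)+R^2(a')]^{-3/2}$. Equation~\eqref{eq:kappa} then holds with $\kappa=2^{3/2}$ for \emph{every} nonincreasing radius $R(a)$, including instant thermalization, slow cooling and stalled orbits. Uniform spheres have $\kappa=1$. We use the Gaussian value.

At most a fraction $r$ of the particles ever annihilates, so we neglect their depletion and work to first order in $r$. An antiparticle of age $u$ at time $t$ has survived with probability $e^{-\tau}$, where
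\begin{equation}
\tau(u,t)=C\int_0^u da\int_0^{t-u+a}da'\,K(a,a').
\end{equation}
The number of antiparticles is $\bar N=rC\int_0^t du\,e^{-\tau(u,t)}$. From $\Gamma_\odot=rC-d\bar N/dt$ we get
\begin{equation}\label{eq:Gexact}
\frac{\Gamma_\odot}{rC}=1-e^{-\tau(t,t)}+\int_0^t du\,e^{-\tau}\,\partial_t\tau .
\end{equation}
Define $\tau_0(u)=\tau(u,u)$, which is at most $\tau(u,t)$. Equation~\eqref{eq:kappa} and the symmetry of $K$ give
\begin{align}
\partial_t\tau&=C\int_0^u da\,K(a,t-u+a)\nonumber\\
&\le\kappa\,C\int_0^u da\,K(a,u)=\kappa\,\tau_0'(u).
\end{align}
The integral in Eq.~\eqref{eq:Gexact} is thus at most $\kappa\int du\,\tau_0'e^{-\tau_0}\le\kappa$, and
\begin{equation}\label{eq:Gbound}
\Gamma_\odot\le(1+\kappa)\,rC
\end{equation}
at all times. The elastic and annihilation cross sections have both dropped out, along with any Sommerfeld factor in the latter.

\subsection{Surviving antiparticles}

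Let $Y_\pm$ be the yields of all states with dark number $\pm1$, and let $x=M/T$. The difference $\eta=Y_+-Y_-$ is conserved. For $r\ll1$, the abundance $\Omega_{\rm DM}h^2=0.12$ corresponds to
\begin{equation}\label{eq:eta}
M\eta=4.37\times10^{-10}~{\rm GeV}.
\end{equation}
The Boltzmann equations are $Y_\pm'=-(A/\eta)(Y_+Y_--Y_{\rm eq}^2)$, with
\begin{equation}\label{eq:A}
A=\sqrt{\frac{\pi g_*}{45}}\,M_{\rm Pl}M\eta\,\frac{\langle\sigma v\rangle}{x^2}
\ge1.19\times10^{10}~{\rm GeV}^2\,\frac{\langle\sigma v\rangle}{x^2}.
\end{equation}
We use them only between $x_0=31$ and $x_1=150$. In the range~\eqref{eq:range} this means $T\ge2$ GeV, where $g_*^{1/2}\ge8.5$ and $g_{*s}\ge70$. The ratio $r=Y_-/Y_+$ obeys
\begin{equation}\label{eq:req}
r'=-A\left(r-Y_{\rm eq}^2/Y_+^2\right).
\end{equation}
Its exponential sensitivity to $\langle\sigma v\rangle$ is well known \cite{GSV,IDC}. We derive an upper bound that keeps pair creation and needs no sudden freeze-out approximation.

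Our model has eight states of each dark number, so $Y_{\rm eq}=(45/4\pi^4)(8/g_{*s})\,x^2K_2(x)$. At $x_0$ this is below $1.05\times10^{-13}$, whereas $\eta\ge1.45\times10^{-13}$. The logarithmic derivative of $x^2K_2$ is $-K_1/K_2<-0.95$ for $x\ge x_0$. Since $Y_+\ge\eta$,
\begin{equation}
Y_{\rm eq}^2/Y_+^2\le b(x)\equiv e^{-k(x-x_0)},\qquad k=1.9 .
\end{equation}

Choose any function $A_0$ with $0\le A_0\le\min(A,k/2)$. Let $\bar r$ solve $\bar r'=-A_0(\bar r-b)$ with $\bar r(x_0)=1$, so that
\begin{equation}\label{eq:rbar}
\bar r(x)=b(x)+k\int_{x_0}^x dx'\,b(x')\,e^{-\int_{x'}^xA_0}\ \ge\ b(x).
\end{equation}
Then
\begin{equation}
(\bar r-r)'+A(\bar r-r)\ge(A-A_0)(\bar r-b)\ge0 .
\end{equation}
Because $r(x_0)\le1$, it follows that $r\le\bar r$. Now set $I=\int_{x_0}^{x_1}A_0\,dx$ and $q=e^{-k(x_1-x_0)/2}$. Inserting $\int_{x_0}^{x'}A_0\le k(x'-x_0)/2$ in Eq.~\eqref{eq:rbar} gives $e^I\bar r(x_1)\le q+2(1-q)$. Pair creation is negligible after $x_1$, where $b<10^{-98}$. The present antiparticle fraction therefore satisfies
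\begin{equation}\label{eq:rbound}
r\le2e^{-I}.
\end{equation}

Combining Eqs.~\eqref{eq:Cgeo}, \eqref{eq:Gbound} and \eqref{eq:rbound},
\begin{equation}\label{eq:master}
\Gamma_\odot\le8.5\times10^{27}~{\rm s}^{-1}\,\frac{\rm TeV}{M}\,e^{-I}.
\end{equation}
The IceCube limits for annihilation into weak bosons are of order $10^{19}~{\rm s}^{-1}$ at their strongest and weaken below a TeV \cite{IceCube,PR,Langhoff}. With this reference value, $I\ge22$ is sufficient over the whole range~\eqref{eq:range}.

\section{Model Realization}\label{sec:model}

\subsection{Spectrum and couplings}

One vector-like doublet contains two neutral Weyl fermions, which become Majorana particles once their masses differ. Two split Dirac states need at least two doublets. We take
\begin{equation*}
L'_f=\begin{pmatrix}N'_f\\E'_f\end{pmatrix},\qquad Y=-\tfrac12,\qquad f=1,2,
\end{equation*}
in the vector representation of a global $O(2)$. The Standard Model (SM) fields are $O(2)$ singlets, as is the $Y=1$ triplet
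\begin{equation}
\Delta=\begin{pmatrix}\Delta^+/\sqrt2&\Delta^{++}\\ \Delta^0&-\Delta^+/\sqrt2\end{pmatrix}.
\end{equation}
The rotations in $O(2)$ define the dark number and forbid mixing with SM leptons. The relevant terms are
\begin{align}\label{eq:L}
\mathcal L\supset{}&\sum_f\bar L'_f(i\gamma^\mu D_\mu-M)L'_f-M_\Delta^2{\rm Tr}\,\Delta^\dagger\Delta\nonumber\\
&-\Big[\frac12\sum_f\overline{L_f'^c}\,i\sigma_2\Delta\,(y_S+y_P\gamma_5)L'_f\nonumber\\
&\quad+\frac12(y_L)_{\alpha\beta}\overline{L^c_\alpha}\,i\sigma_2\Delta L_\beta
+\mu H^\dagger\Delta\widetilde H+{\rm h.c.}\Big].
\end{align}
We take $y_S$ and $y_P$ real, and the Higgs--triplet quartic couplings small enough to leave the triplet nearly degenerate. With $\langle H^0\rangle=v/\sqrt2$, $v=246.2$ GeV, and $\langle\Delta^0\rangle=v_\Delta/\sqrt2$,
\begin{equation}
v_\Delta=-\frac{\mu v^2}{\sqrt2M_\Delta^2},\qquad M_\nu=\frac{y_Lv_\Delta}{\sqrt2}.
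\end{equation}

Write $N'_f=(\xi_f,\zeta_f^\dagger)$ in Weyl components. Both flavors have the mass matrix
\begin{equation}
\begin{pmatrix}m_S-m_P&M\\M&m_S+m_P\end{pmatrix},\qquad m_{S,P}=\frac{y_{S,P}\,v_\Delta}{\sqrt2}.
\end{equation}
It is diagonalized by
\begin{align}
\xi_f&=\cos\theta\,\psi_{2f}+i\sin\theta\,\psi_{1f},\nonumber\\
\zeta_f&=\sin\theta\,\psi_{2f}-i\cos\theta\,\psi_{1f},
\end{align}
with $\cos2\theta=-m_P/(M^2+m_P^2)^{1/2}$. The masses are $(M^2+m_P^2)^{1/2}\mp m_S$, so
\begin{equation}\label{eq:delta}
\delta=\sqrt2\,y_Sv_\Delta .
\end{equation}
The coupling $y_P$ does not enter $\delta$. This allows a GeV-scale $v_\Delta$ together with a sizable coupling of the triplet to the DM. The hierarchy $y_S\ll y_P$ is stable at one loop: parity combined with $\Delta\to-\Delta$ and $H\to iH$ is broken only by $y_S$ and by the SM fermions.

Let $N_{if}$ be the Majorana spinor built from $\psi_{if}$. The two flavors are degenerate and combine into Dirac fields of unit dark number,
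\begin{equation}
\chi_i=(N_{i1}+iN_{i2})/\sqrt2 .
\end{equation}
The neutral current $\sum_f(\xi_f^\dagger\bar\sigma^\mu\xi_f-\zeta_f^\dagger\bar\sigma^\mu\zeta_f)$ then gives
\begin{align}\label{eq:Z}
\mathcal L_Z=\frac{g_2Z_\mu}{2\cos\theta_W}\Big[&i\sin2\theta\,(\bar\chi_2\gamma^\mu\chi_1-\bar\chi_1\gamma^\mu\chi_2)\nonumber\\
+\cos2\theta\,(&\bar\chi_1\gamma^\mu\gamma_5\chi_1-\bar\chi_2\gamma^\mu\gamma_5\chi_2)\Big].
\end{align}
For the parameters below $|\cos2\theta|=3.6\times10^{-4}$, and the first line reproduces Eq.~\eqref{eq:sigman}.

The other assumptions of Section~\ref{sec:LZ} hold to all orders. The rotations forbid $\chi$--$\bar\chi$ oscillations and $\chi\chi\to{\rm SM}$. The reflection $L'_2\to-L'_2$ exchanges $\chi_i$ with $\chi_i^c$ and leaves the SM fields fixed. It makes particles and antiparticles scatter identically, and it forbids any coupling of $\bar\chi_1\gamma^\mu\chi_1$ to SM fields. Each flavor behaves as an ordinary ILD, so the charged states and $\chi_2$ decay to $\chi_1$ as they do for a Higgsino.

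\subsection{Relic density and solar limit}

Gauge interactions give $\langle\sigma v\rangle\simeq2.4\times10^{-3}/M^2$ \cite{CST}, or $I\simeq8\,(300~{\rm GeV}/M)^2$. This does not meet our condition, and we drop it. We use instead resonant annihilation \cite{GS91} through the triplet, with $M_\Delta=(2+\epsilon)M$ and $0<\epsilon\ll1$.

For $M_\Delta\gg m_h$, each of the six triplet states has the widths
\begin{equation}\label{eq:widths}
\Gamma_{\rm SM}=\frac{\mu^2}{8\pi M_\Delta}=\frac{v_\Delta^2M_\Delta^3}{4\pi v^4},\qquad
\Gamma_{\rm DM}=\frac{y_P^2\beta M_\Delta}{8\pi},
\end{equation}
where $\beta^2=1-4M^2/M_\Delta^2$. The first describes decays to Higgs and longitudinal gauge bosons. The second describes $s$-wave decays to a dark particle and antiparticle. Scattering on the plasma and the mass mixing keep the eight states of each dark number equally populated.

The triplet decays quickly compared with the expansion, so its density satisfies
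\begin{equation}
\Gamma_{\rm DM}\Big(n_\Delta^{\rm eq}\frac{n_+n_-}{n_{\rm eq}^2}-n_\Delta\Big)=\Gamma_{\rm SM}\,(n_\Delta-n_\Delta^{\rm eq}).
\end{equation}
Either side is the net annihilation rate per volume. Solving for $n_\Delta$ gives
\begin{equation}
\langle\sigma v\rangle=B\,\Gamma_{\rm SM}\frac{n_\Delta^{\rm eq}}{n_{\rm eq}^2},\qquad
B=\frac{\Gamma_{\rm DM}}{\Gamma_{\rm DM}+\Gamma_{\rm SM}}.
\end{equation}
To leading order in $1/x$ and $\epsilon$, the density ratio is $(6/64)(4\pi x)^{3/2}e^{-\epsilon x}/M^3$. Hence
\begin{equation}\label{eq:sv}
\langle\sigma v\rangle=\frac{3\sqrt\pi}{2}\,\frac{B\,v_\Delta^2}{v^4}\,x^{3/2}e^{-\epsilon x}.
\end{equation}
The DM mass has cancelled, because the seesaw relation makes $\Gamma_{\rm SM}$ grow as $M_\Delta^3$. One choice of parameters therefore covers the whole range~\eqref{eq:range}. We take
\begin{equation}\label{eq:bench}
v_\Delta=2~{\rm GeV},\qquad\epsilon=0.02,\qquad B=\tfrac12 .
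\end{equation}
This corresponds to $y_P=0.25\,M/{\rm TeV}$ and $|\mu|/M_\Delta=0.094\,M/{\rm TeV}$, both perturbative.

There are three corrections to Eq.~\eqref{eq:sv}.
\begin{enumerate}
\item[(i)] The relativistic thermal average replaces the asymptotic form of $K_1(M_\Delta/T)/K_2^2(x)$ by its exact value. This gives a factor of at least $0.89$ for $x\ge31$.
\item[(ii)] The finite triplet width gives a factor of at least $0.61$ at 3 TeV (Appendix~\ref{app:width}). It is unimportant at low mass.
\item[(iii)] Electroweak breaking changes the widths at relative order $m_h^2/M^2$, about $20\%$ at 300 GeV. It is unimportant at high mass. We let $\epsilon$ refer to the heaviest triplet state, so that splittings within the multiplets only increase $n_\Delta^{\rm eq}/n_{\rm eq}^2$.
\end{enumerate}
The Sommerfeld factor of the pair is part of $\Gamma_{\rm DM}$ and only shifts the value of $y_P$ that gives $B=1/2$. To cover (i)--(iii), we keep only half of Eq.~\eqref{eq:sv}. Equation~\eqref{eq:A} then allows
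\begin{equation}
A_0(x)=8.6\,x^{-1/2}e^{-0.02x}\le0.84<k/2,
\end{equation}
and
\begin{equation}
I=8.6\sqrt{\frac{\pi}{0.02}}\left[{\rm erfc}\sqrt{0.62}-{\rm erfc}\sqrt3\right]>27 .
\end{equation}
Equations~\eqref{eq:rbound} and \eqref{eq:master} now give our main result. For every mass in the range~\eqref{eq:range},
\begin{equation}\label{eq:result}
\boxed{\;r<4\times10^{-12},\quad\Gamma_\odot<1.6\times10^{16}~{\rm s}^{-1}\,\frac{\rm TeV}{M}\;}
\end{equation}
and Eq.~\eqref{eq:eta} gives the observed abundance. The splitting plays no role in this bound, so $y_S$ can be set by the LZ event. Table~\ref{tab} lists the parameters for four published fits.

The bound lies more than two orders of magnitude below the reference IceCube value, although it assumes geometric capture. The actual margin is larger. At equal capture rate, $\Gamma_\odot$ is smaller than the equilibrium rate $C/2$ of a self-conjugate doublet by a factor $2(1+\kappa)r\lesssim3\times10^{-11}$. The factor needed at $1.1$ TeV is about $10^{-4}$ \cite{NLH}.

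\begin{table}[t]
\caption{Parameters for published fits to the LZ event, with the choice~\eqref{eq:bench}. The first two rows use Galactic escape speeds of 610 and 544 km/s and include the sideband. The last two fit the search window only. The last column is the bound~\eqref{eq:result}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
Fit&$M$&$\delta$&$M_\Delta$&$y_S$&$y_P$&$\Gamma_\odot^{\rm max}$\\
&[GeV]&[keV]&[GeV]&$[10^{-4}]$&&$[10^{16}\,{\rm s}^{-1}]$\\ \hline
\cite{Langhoff}&333&371&673&1.31&0.08&4.8\\
\cite{Langhoff}&450&344&909&1.22&0.11&3.6\\
\cite{Rodd}&1100&377&2222&1.33&0.28&1.5\\
\cite{Paul}&1400&363&2828&1.28&0.35&1.2
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Other constraints}

The axial term in Eq.~\eqref{eq:Z} gives a spin-dependent cross section $3g_A^2\cos^2(2\theta)\,\sigma_n\simeq5\times10^{-45}~{\rm cm}^2$, with $g_A=1.27$. This is over two orders of magnitude below the LZ limit \cite{LZSD}. The loop-induced spin-independent cross section is that of a Higgsino. Annihilation signals from the halo and the CMB are suppressed by $r$.

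The triplet shifts the $\rho$ parameter by $-2v_\Delta^2/v^2=-1.3\times10^{-4}$, less than the uncertainty of the electroweak fit \cite{PDG}. Neutrino masses require $y_L\lesssim10^{-10}$, so leptonic triplet decays are negligible. The triplet mass exceeds 600 GeV, above the 350 GeV limit from pair production with $\Delta^{\pm\pm}\to W^\pm W^\pm$ \cite{ATLASH}.

Disappearing tracks exclude one doublet below 225 GeV \cite{ATLAStrack}. The second flavor doubles the production rate, while raising the mass to 300 GeV lowers it by about a factor of three. This estimate motivates the lower end of Eq.~\eqref{eq:range}; we have not recast the search.

\section{Conclusion}\label{sec:concl}

Solar neutrino limits do not force an electroweak doublet explanation of the LZ event to be heavy. With two $O(2)$-symmetric flavors, the type-II seesaw triplet generates the inelastic splitting without violating dark number. The same triplet removes the antiparticles and gives the neutrinos their masses. The doublet can then be all of the DM from $0.3$ to 3 TeV, including the 450 GeV best fit, for any capture efficiency and any cooling history satisfying Eq.~\eqref{eq:kappa}.

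The model has the direct-detection signals of a Higgsino and no observable annihilation signal. At colliders it predicts twice the Higgsino rate of disappearing tracks, and a doubly charged scalar just above $2M$ that decays to $W^\pm W^\pm$ and to pairs of charged dark fermions.

\appendix

\section{Finite triplet width}\label{app:width}

Let $E$ be the kinetic energy of the pair and $E_0=\epsilon M$. The total width is $\Gamma(E)=\Gamma_{\rm SM}+\Gamma_{\rm DM}\sqrt{E/E_0}$, and we write $\Gamma=\Gamma(E_0)$. The ratio of the thermally averaged Breit--Wigner rate to its narrow-width limit is
\begin{equation}
F=\int_0^\infty\frac{dE}{2\pi}\,\frac{\Gamma\sqrt{E/E_0}\;e^{-(E-E_0)/T}}{(E-E_0)^2+\Gamma(E)^2/4}.
\end{equation}
For the choice~\eqref{eq:bench}, $\Gamma/E_0=0.0714\,(M/{\rm TeV})^2\le0.65$. Keep only $E=E_0\pm d$ with $0\le d\le\Gamma$, and bound the sum of the two integrands below by twice their geometric mean. The Boltzmann factors cancel. Since $\Gamma(E)^2$ is concave, the geometric mean of the two denominators is at most $d^2+\Gamma^2/4$. At every temperature, therefore,
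\begin{equation}
F\ge\left(1-\frac{\Gamma^2}{E_0^2}\right)^{1/4}\frac2\pi\arctan2\ \ge\ 0.61 .
\end{equation}

\section{Origin of the asymmetry}\label{app:asym}

The main text takes $\eta$ as an initial condition. Generating it requires breaking $O(2)$. The following example, modeled on leptogenesis \cite{FY}, shows that the breaking can be harmless. The yield and the residual rates given here are order-of-magnitude estimates.

Define $L'_\pm=(L'_1\pm iL'_2)/\sqrt2$ and $\mathcal O=\bar L'_-L'_+$, which carries two units of dark number. Add real singlets $S_{1,2}$ with masses $m_2\gg m_1\gg M$, no vacuum expectation values, and
\begin{equation}
\mathcal L\supset-\sum_jS_j\,(h_j\mathcal O+{\rm h.c.}).
\end{equation}
The $Z_4$ generated by $L'_\pm\to\pm iL'_\pm$, $S_j\to-S_j$ remains exact. It still forbids DM decay, oscillations and $\chi\chi\to{\rm SM}$.

Integrating out $S_2$ generates $h_2^2\mathcal O^2/2m_2^2$. Up to a factor common to the two conjugate channels, the $S_1$ decay amplitude becomes $h_1+\frac78h_1^*h_2^2\Pi/m_2^2$. Here $\Pi$ is the two-point function of $\mathcal O$, with ${\rm Im}\,\Pi=m_1^2/4\pi$. The factor $1-\frac18$ combines the direct contraction with the exchange contraction over eight spinor and isospin components. The width and the decay asymmetry are
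\begin{equation}
\Gamma_1=\frac{|h_1|^2m_1}{2\pi},\qquad
|\varepsilon_1|=\frac{7|h_2|^2}{16\pi}\frac{m_1^2}{m_2^2}\,|\sin2\phi|,
\end{equation}
with $\phi=\arg(h_1^*h_2)$.

Take $m_1=10^6$ GeV, $m_2=10^7$ GeV, $|h_1|=10^{-5}$ and $|h_2|=0.02$. Then $\Gamma_1$ is about ten times the Hubble rate at $T=m_1$, for which the efficiency after inverse decays is at least of order $10^{-2}$ \cite{BDP}. Washout by $S_2$ exchange, at a rate of order $|h_2|^4T^5/m_2^4$, is slower than the expansion for $T\lesssim m_1/5$. The relativistic $S_1$ yield is $2.2\times10^{-3}$, so
\begin{equation}
\eta\gtrsim2|\varepsilon_1|\times10^{-2}\times2.2\times10^{-3}\simeq2\times10^{-11}|\sin2\phi| .
\end{equation}
Equation~\eqref{eq:eta} requires at most $1.5\times10^{-12}$, which is reached by adjusting $\phi$.

Two effects survive at low energy. First, operators that conserve dark number but break the reflection are proportional to ${\rm Im}\,[(h_1^*h_2)^2]\le4\times10^{-14}$. Even without loop factors, they induce a diagonal vector coupling of relative size at most $4\times10^{-14}M/\delta\lesssim10^{-6}$, or a cross section below $10^{-50}~{\rm cm}^2$.

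Second, $\mathcal O^2$ allows $\chi\chi\to\bar\chi\bar\chi$ with $\sigma\lesssim|h_2|^4M^2/m_2^4\lesssim10^{-55}~{\rm cm}^2$. By Eq.~\eqref{eq:A}, this regenerates $r\lesssim10^{-18}$ in the early Universe. In the Sun, geometric capture and full thermalization at 3 TeV, the least favorable mass, give $5\times10^{43}$ particles with density $10^{18}~{\rm cm}^{-3}$ and speed $10^6$ cm/s. These produce at most of order $10^{13}$ antiparticles per second. Neither effect changes Eq.~\eqref{eq:result}.

\end{document}
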